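\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\nn}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\ls}{\lesssim}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[The Quenching Rate]{The Quenching Rate of Nonradial Solutions for an MEMS Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that quenching for the planar Dirichlet problem
$$u_t=\Delta u-\frac{1}{u^p},\quad p>1,$$
is of type I whenever the domain and the initial datum are Steiner symmetric in two axes. Neither radial symmetry nor monotonicity in time is assumed. The main step needs only central symmetry: if there is a single quenching point, the steady rupture solution cannot be a blow up limit there.
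\end{abstract}

\maketitle

\section{The setting and main results}

Let $\Omega\subset\R^2$ be a smooth bounded domain and let $p>1$. This paper deals with the parabolic MEMS problem
\begin{equation}\label{equation}
u_t=\Delta u-u^{-p}\ \text{ in }\Omega\times(0,T),\qquad u=1\ \text{ on }\partial\Omega,\qquad u(\cdot,0)=u_{\rm in},
\end{equation}
where $u_{\rm in}\in C^1(\overline\Omega)$ is positive and equals $1$ on $\partial\Omega$.

When $p=2$, $u$ is the gap between a charged membrane and a ground plate, the voltage being absorbed into the size of $\Omega$. Background on the model can be found in \cite{PB,EGG}.

Throughout, $T<\infty$ is the {\bf quenching time}, at which $\min u$ first reaches zero. Since $\Delta u\geq0$ at a minimum point, $\min u(\cdot,t)\leq((p+1)(T-t))^{1/(p+1)}$. Quenching is of {\em type I} if the reverse inequality holds up to a constant, and of {\em type II} otherwise. In the plane, the obstacle to a type I estimate is the steady rupture solution
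\[U(x)=\alpha^{-\alpha}|x|^\alpha,\qquad \alpha=\frac2{p+1}.\]
It is a limit of rescaled positive entire steady states, and a solution of \eqref{equation} might drift along this family towards $U$. Our main result rules out type II quenching in the following class.

\begin{thm}\label{thm rate}
Let $p>1$. Assume that, for $i=1,2$,
\begin{itemize}
\item $\Omega$ is symmetric about $\{x_i=0\}$ and convex in the $x_i$ direction;
\item $u_{\rm in}$ is symmetric about $\{x_i=0\}$ and $x_i\partial_iu_{\rm in}\geq0$.
\end{itemize}
Then there is $c>0$, depending on $u$, such that
\[c\,(T-t)^{\frac1{p+1}}\leq\min_\Omega u(\cdot,t)\leq\big((p+1)(T-t)\big)^{\frac1{p+1}},\qquad 0\leq t<T.\]
\end{thm}

Most of the proof uses neither reflections nor monotonicity. We call a function {\em even} if it is invariant under $x\mapsto-x$.

\begin{thm}\label{thm cone}
Let $p>1$, $0\in\Omega=-\Omega$, and let $u_{\rm in}$ be even. Assume that the origin is the only quenching point, that is, $u$ has a positive lower bound on $(\Omega\setminus B_d)\times(0,T)$ for each $d>0$. Then there is no sequence $t_i\to T$ along which
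\[(T-t_i)^{-\alpha/2}\,u\big(\sqrt{T-t_i}\,y,\,t_i\big)\to U(y)\quad\text{locally uniformly in }\R^2.\]
\end{thm}

The blow up analysis of steady ruptures was developed by D\'avila, Wang and Wei \cite{DWW} and refined by Wang and Zhang \cite{WZ}. Wang and Yi \cite{WY} carried the H\"older estimate and the stratification over to \eqref{equation}. Steady states on the domains of Theorem \ref{thm rate} were studied by Guo and Wei \cite{GW}. Type I estimates are known in one dimension \cite{FH}, for solutions decreasing in time by the method of Friedman and McLeod \cite{FM,DL,EGG}, and in radial settings \cite{GH}. Particular nonradial quenching solutions are constructed in \cite{LN}. To our knowledge, all earlier a priori lower bounds at the type I rate in the plane use radial symmetry or monotonicity in time.

The corresponding question for $u_t=\Delta u+u^p$ concerns $p$ between the Sobolev and Joseph--Lundgren exponents. There Matano and Merle \cite{MM} excluded type II blow up of radial solutions by counting intersections with the singular steady state. Without radial symmetry this tool is lost, and type II blow up does occur in that range, on the boundary \cite{DMW} or at spatial infinity \cite{QS}. We do not settle \eqref{equation} for data without symmetry.

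\medskip

We replace the intersection number by a sign. If a positive function is close to a function with a rupture, its smooth core contributes a strictly negative amount to the relative energy, of the order of the square of its height. This is proved in Section \ref{section tools}, using a Liouville theorem given in the Appendix. It is related to the comparison of energies of radial profiles in \cite{MM}.

Section \ref{section profiles} shows that, in the class of Theorem \ref{thm rate}, $U$ is the only blow up profile with a zero. The nodal argument there is in the spirit of Holzmann and Kielh\"ofer \cite{HK}. In Section \ref{section expansion} we show that if $U$ is a profile, then $u(0,t)$ vanishes to infinite order at $T$. Here the sign is combined with ideas of Giga and Kohn \cite{GK}, Simon \cite{Si} and Poon \cite{Po}. Section \ref{section analytic} uses the sign once more, together with the boundary condition, to prove that $u$ equals its Taylor series in $t$ at $T$. This forces $u(0,t)=0$ before time $T$. The main estimate there is a Carleman inequality with a weight in time alone, as in Lions and Malgrange \cite{LM}, applied to Taylor remainders.

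\section{Some tools}\label{section tools}

We use polar coordinates $(r,\vt)$, and $\bar w$ is the mean of $w$ in $\vt$. Put
\[f(u)=u^{-p},\qquad G(u)=-\frac{u^{1-p}}{p-1},\qquad \Gamma=e^{-r^2/4}.\]
The linearized operator at $U$ is
\[L=\Delta+\frac{\omega^2}{r^2},\qquad\omega^2=\alpha(2-\alpha)\in(0,1).\]
Its even homogeneous solutions are $r^{\pm i\omega}$ and $r^{\pm\gamma_j}e^{\pm ij\vt}$, where $\gamma_j=\sqrt{j^2-\omega^2}$ and $j=2,4,\dots$. We write $\gamma=\gamma_2$, so that $\sqrt3<\gamma<2$ and $\gamma-\alpha>2/3$. Two remainders will appear:
\begin{align*}
N(u,v)&=f(u)-f(v)-f'(v)(u-v)\geq0,\\
\cT(u,v)&=G(u)-G(v)-\tfrac12\big(f(u)+f(v)\big)(u-v).
\end{align*}

We rely on the following estimate.

\begin{thm}[\cite{WY}]\label{thm holder}
A positive classical solution of $u_t=\Delta u-u^{-p}$ in $B_1\times(-1,0)$ with $u\leq M$ is bounded in $C^{\alpha,\alpha/2}(B_{1/2}\times(-1/4,0))$ by a constant depending only on $p$ and $M$.
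\end{thm}

\begin{lem}\label{lem linear}
Let $w$ be even and $Lw=g$ in $\{e^{\sigma_0}\leq r\leq e^{\sigma_1}\}$. Denote by $|\cdot|_\sigma$ the $L^2(d\vt)$ norm on $\{r=e^\sigma\}$, and let $A_i=|w|_{\sigma_i}+|r\nabla w|_{\sigma_i}$. Then
\[\sup_{r=e^\sigma}|w|\ls A_0+e^{-\gamma(\sigma_1-\sigma)}A_1+\int_{\sigma_0}^\sigma|r^2g|_{\sigma'}\,d\sigma'+\int_\sigma^{\sigma_1}e^{-\gamma(\sigma'-\sigma)}|r^2g|_{\sigma'}\,d\sigma'.\]
\end{lem}
\begin{proof}
The mean satisfies $\bar w_{\sigma\sigma}+\omega^2\bar w=r^2\bar g$, which we integrate from $\sigma_0$. For the mode $j\geq2$ we use the Dirichlet Green function of $-\partial_\sigma^2+\gamma_j^2$, which is at most $e^{-\gamma_j|\sigma-\sigma'|}/(2\gamma_j)$. The Cauchy inequality allows us to sum in $j$.
\end{proof}

Thus a source $r^2g$ of size $r^\delta$, in the mean over unit intervals of $\sigma\leq0$, contributes $O(r^\delta)$ if $0<\delta<\gamma$ and $O(r^\gamma)$ if $\delta>\gamma$.

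The next result will be applied on time slices. The negative term in (ii) is the sign mentioned in the introduction. Fix a radial cutoff $\chi_0\in C_0^\infty(B_{1/2})$ equal to $1$ on $B_{1/4}$, and let $J_\nu$ be the Bessel function.

\begin{prop}\label{prop core}
Let $u,v$ be even functions on $\overline{B_1}$, with $u$ smooth and positive, and
\[[u]_{C^\alpha}\leq K,\qquad|v-U|\leq\min(Kr^\gamma,U/2),\qquad\|\Delta(v-U)\|_{L^2}\leq K.\]
Put $w=u-v$, $h=\Delta w-f(u)+f(v)$ and
\[a=u(0),\qquad m=\sup|w|,\qquad n=\|w\|_{L^2}+\|h\|_{L^2}.\]
If $m$ is small enough in terms of $p$ and $K$, the following hold on $B_{1/2}$, with constants depending only on $p$ and $K$.
\begin{enumerate}
\item[(i)] $|w|\ls a+(r+m)n$.
\item[(ii)] $-C(a^2+mn^2)\leq\int\cT(u,v)\varpi\leq-ca^2+Cmn^2$, for $\varpi=1$ and $\varpi=\Gamma$.
\item[(iii)] $\int r^\gamma N(u,v)\ls a^2+mn^2+\int r^{-4/3}w^2$.
\item[(iv)] For $0<\xi\leq1/m$,
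\[\Big|\int\big[\chi_0(h+\xi^2w)+2\nabla\chi_0\cdot\nabla w+w\Delta\chi_0\big]J_{i\omega}(\xi r)\Big|\ls a+mn+\xi^{-1/6}\int r^{-3/2}|w|.\]
\end{enumerate}
\end{prop}
\begin{proof}
Fix a small $\eps_1$. Let $\lambda>0$ be the least radius such that $|w|\leq\eps_1U$ for $\lambda\leq r\leq1$. Then $|w|=\eps_1U$ somewhere on $\{r=\lambda\}$, so $\lambda\ls m^{1/\alpha}\leq m$. By H\"older continuity $|w|\ls\lambda^\alpha$ in $B_{4\lambda}$, and in particular $a\ls\lambda^\alpha$. Testing the definition of $h$ with a cutoff gives
\begin{equation}\label{inner mass}
\int_{B_{2\lambda}}f(u)\ls\lambda^\alpha+\lambda n.
\end{equation}

{\bf Step 1.} We claim that
\begin{equation}\label{pointwise}
|w|\ls\lambda^\alpha+rn\quad\text{in }B_{1/2}.
\end{equation}
For $r\geq\lambda$ we have $r^2Lw=r^2h+O(w^2/U)+O(r^{2/3}|w|)$. Fix a small $d$. Local elliptic estimates give \eqref{pointwise} for $r\geq d$. On $\{2\lambda\leq r\leq d\}$ they give $A_0\ls\lambda^\alpha+\lambda n$ and $A_1\ls n$ in Lemma \ref{lem linear}.

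Apply that lemma in the supremum norm with weight $\lambda^\alpha(r/\lambda)^{\alpha/3}+rn$. Both error terms are absorbed, since $\eps_1$ and $d$ are small, so $|w|$ is bounded by a multiple of this weight. Together with $|w|\leq U$ this yields
\[w^2/U\ls\lambda^\alpha(\lambda/r)^{\alpha/3}+rn.\]
Now apply the lemma with weight $\lambda^\alpha+rn$, treating $w^2/U$ as a source and absorbing $r^{2/3}|w|$. This proves \eqref{pointwise}.

{\bf Step 2.} By \eqref{pointwise} and $|w|\leq m$, for $r\geq\lambda$,
\begin{equation}\label{outer}
|\cT|\ls(\lambda^{3\alpha}+mr^2n^2)\,r^{-2-\alpha},\qquad N\ls w^2r^{-2-\alpha}\ls(\lambda^{2\alpha}+mrn)\,r^{-2-\alpha}.
\end{equation}
In $B_\lambda$ we use \eqref{inner mass}, together with $|\cT|\ls\lambda^\alpha(f(u)+f(v))$ and $N\ls f(u)+\lambda^\alpha r^{-2}$. This gives
\begin{equation}\label{absolute}
\int|\cT|\ls\lambda^{2\alpha}+mn^2,
\end{equation}
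as well as (iii) with $\lambda^\alpha$ in place of $a$.

For (iv), write $h=Lw-Vw-N$, where $V=f'(v)+\omega^2r^{-2}=O(r^{-4/3})$. Take a cutoff $\zeta$ which vanishes in $B_\lambda$ and equals $1$ outside $B_{2\lambda}$. Multiply by $\zeta\chi_0J_{i\omega}(\xi r)$, integrate by parts, and use $(L+\xi^2)J_{i\omega}(\xi r)=0$. Recall that $|J_{i\omega}(x)|\ls\min(1,x^{-1/6})$, and that $xJ_{i\omega}'(x)$ is bounded for bounded $x$. Since $\xi\lambda\ls1$, the terms supported in $B_{2\lambda}$ are $O(\lambda^\alpha+\lambda n)$. The term with $N$ is $O(\lambda^\alpha+mn)$ by \eqref{outer}, and the term with $V$ gives the last integral in (iv). So (iv) holds with $\lambda^\alpha$ in place of $a$.

{\bf Step 3.} It remains to prove that
\[\lambda^\alpha\ls a+\lambda n,\qquad\int\cT\varpi\leq-c\lambda^{2\alpha}+Cmn^2.\]
Suppose one of these fails along a sequence with $m\to0$. In the first case $a+\lambda n=o(\lambda^\alpha)$. In the second, \eqref{absolute} gives $mn^2=o(\lambda^{2\alpha})$, and $\liminf\lambda^{-2\alpha}\int\cT\varpi\geq0$. In both cases $\lambda n=o(\lambda^\alpha)$.

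The functions $u^\lambda=\lambda^{-\alpha}u(\lambda\,\cdot)$ have bounded H\"older seminorms, and $\Delta u^\lambda-f(u^\lambda)\to0$ in $L^2$. A subsequence therefore converges locally uniformly to a stationary solution $u_\infty$ of $\Delta u=f(u)$ in $\R^2$. This is the compactness theorem of \cite[Sections 3 and 4]{DWW}. Its proof rests on the bound $\int_{B_\varrho(x)}f(u^\lambda)\ls\varrho^\alpha$ for $\varrho\leq1$, which an $L^2$ error does not affect; such errors are treated in \cite{WZ}.

By \eqref{pointwise}, $u_\infty-U$ is bounded, and by the choice of $\lambda$ it is not identically zero. Theorem \ref{Liouville} shows that $u_\infty>0$ and $\int_{\R^2}\cT(u_\infty,U)<0$. Hence $a/\lambda^\alpha\to u_\infty(0)>0$, which excludes the first case. In the second case, dominated convergence on bounded sets and \eqref{outer} give $\lambda^{-2\alpha}\int\cT\varpi\to\int\cT(u_\infty,U)<0$, again a contradiction.
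\end{proof}

\section{The blow up profiles}\label{section profiles}

Let the origin be a quenching point. We use the variables
\[\tau=T-t,\qquad y=x/\sqrt\tau,\qquad s=-\log\tau,\qquad W=\tau^{-\alpha/2}u,\]
in which $W_s=\Delta W-\frac12y\cdot\nabla W+\frac\alpha2W-f(W)$. The first lemma is standard (compare \cite{GK,WY}).

\begin{lem}\label{lem profile}
Every sequence $\tau_i\to0$ has a subsequence along which
\[\tau_i^{-\alpha/2}u(\sqrt{\tau_i}\,x,T+\tau_it)\to(-t)^{\alpha/2}\Phi(x/\sqrt{-t})\]
uniformly on bounded subsets of $\R^2\times(-\infty,0)$. The {\em profile} $\Phi\geq0$ has finite $C^\alpha$ seminorm and $\int(f(\Phi)+|\nabla\Phi|^2)\Gamma^{1/2}<\infty$. In the sense of distributions,
\begin{equation}\label{profile}
\Delta\Phi-\tfrac12y\cdot\nabla\Phi+\tfrac\alpha2\Phi\geq f(\Phi),
\end{equation}
with equality on $\{\Phi>0\}$.
\end{lem}
\begin{proof}
Theorem \ref{thm holder} gives compactness, and $W\ls(1+|y|)^\alpha$ on the support of any cutoff $\chi=\chi(x)\in C_0^\infty(\Omega)$. Testing the equation with $\chi^2\Gamma^{1/2}$ and $W\chi^2\Gamma^{1/2}$, we obtain
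\begin{equation}\label{mass}
\int_s^{s+1}\!\!\int\big(f(W)+|G(W)|+|\nabla W|^2\big)\chi^2\Gamma^{1/2}\ls1.
\end{equation}
Let $\chi=1$ near $0$. The derivative of $\int(\frac12|\nabla W|^2-\frac\alpha4W^2+G(W))\chi^2\Gamma$ is at most $-\frac12\int W_s^2\chi^2\Gamma$, plus terms supported in $\{|y|\geq ce^{s/2}\}$. These are integrable in $s$, by \eqref{mass} for a larger cutoff. Thus $\iint W_s^2\chi^2\Gamma<\infty$, and the limit is independent of $s$. The other assertions follow from \eqref{mass} and the Fatou lemma.
\end{proof}

\begin{prop}\label{prop profile}
Suppose a profile $\Phi$ is symmetric about both axes and nondecreasing in $|y_1|$ and $|y_2|$. If $\Phi(0)=0$, then $\Phi=U$.
\end{prop}
\begin{proof}
By \eqref{profile}, $\int_{B_r}f(\Phi)\ls r^\alpha$ for $r\leq2$. Suppose $\Phi(y)\leq\delta r^\alpha$, where $|y|=r\leq1$ and $\delta<1$. By monotonicity and H\"older continuity, $\Phi\ls\delta r^\alpha$ within distance $\delta^{1/\alpha}r$ of the segment $[0,y]$. Hence $\int_{B_{2r}}f(\Phi)\gtrsim\delta^{(1-p)/2}r^\alpha$, which bounds $\delta$ from below. So $\Phi$ is positive away from $0$, and comparable to $r^\alpha$ near $0$.

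Write $\Phi=r^\alpha\varphi(\sigma,\vt)$ with $\sigma=\log r$. Then
\[\varphi_{\sigma\sigma}+(2\alpha-\tfrac12e^{2\sigma})\varphi_\sigma+\varphi_{\vt\vt}+\alpha^2\varphi=\varphi^{-p},\]
and all derivatives of $\varphi$ are bounded for $\sigma\leq0$. Multiplying by $\varphi_\sigma$ shows that $\iint_{\sigma<0}\varphi_\sigma^2<\infty$. The limits of $\varphi$ as $\sigma\to-\infty$ are therefore $\pi$-periodic solutions of \eqref{circle}, and Lemma \ref{lem circle} gives $\Phi/U\to1$ at the origin.

The function $w=\Gamma^{1/2}(\Phi-U)$ satisfies $Lw=o(r^{-2})w$. Apply Lemma \ref{lem linear} on $\{r_0\leq r\leq d\}$ with weight $r_0^\alpha(r/r_0)^{\alpha/3}+r$, and let $r_0\to0$. We find $\Phi-U=O(r)$.

Set $\psi=\alpha\Phi-y\cdot\nabla\Phi\in L^2(\Gamma)$ and $\mathcal L=\Delta-\frac12y\cdot\nabla+\frac\alpha2-f'(\Phi)$. Away from the origin,
\[\mathcal L\psi=\psi,\qquad\mathcal L\,\partial_i\Phi=\tfrac12\partial_i\Phi.\]
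It suffices to show that $\psi\equiv0$, so assume otherwise. Near $0$ we have $\psi=O(r)$ and $L(\Gamma^{1/2}\psi)=O(r^{-1-\alpha})\psi$. A nontrivial solution of $|\Delta w|\leq Cr^{-2}|w|$ cannot vanish to infinite order at $0$ \cite{Pa}. Separation of variables then gives
\[\psi=c\,r^{\gamma_j}\cos j\vt+o(r^{\gamma_j})\]
for some even $j\geq2$ and $c\neq0$. Thus two different nodal domains of $\psi$ in $\R^2\setminus\{0\}$ have the origin in their closure.

By symmetry, a nodal domain which meets both axes contains a simple closed curve around the origin. This cannot hold for both domains, since the inner curve would separate the outer one from the origin. So some nodal domain $D$ misses an axis, and we may assume $D\subset\{y_1>0\}$.

In this half plane $\partial_1\Phi>0$, by the strong maximum principle. Hence the quadratic form of $-\mathcal L$ there is bounded below by $-\frac12$ in $L^2(\Gamma)$. Test it with $\eta\psi1_D$, where $\eta\in C_0^\infty(\R^2\setminus\{0\})$:
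\[\frac12\int_D\eta^2\psi^2\Gamma\leq\int_D\psi^2|\nabla\eta|^2\Gamma.\]
Letting $\eta\to1$ gives $\psi=0$ in $D$, a contradiction.
\end{proof}

\section{The expansion to infinite order}\label{section expansion}

In this section $u$ is even and $U$ is a profile at the origin. Our aim is the following result.

\begin{prop}\label{prop flat}
Assume also that the origin is the only quenching point. Then $u$ extends smoothly to $(\overline\Omega\times(0,T])\setminus\{(0,T)\}$. The coefficients $u_j=\frac1{j!}\partial_\tau^ju|_{\tau=0}$ satisfy
\[|D^i(u_0-U)|+|D^iu_j|\leq C_{ij}\,r^{\gamma-i}\qquad(i\geq0,\ j\geq1).\]
For every $k\geq1$ we have $u(0,T-\tau)=O(\tau^k)$. Moreover, the function $z=\tau^{-k}(u-\sum_{j<k}u_j\tau^j)$ tends to $u_k$ in $L^2(\Omega)$ as $\tau\to0$, and
\[\int_0^{T/2}\|z_\tau-u_{k+1}\|_{L^2(\Omega)}^2\,\frac{d\tau}\tau<\infty.\]
\end{prop}

The three lemmas below are local and do not use the additional assumption. In them $\|\cdot\|$ and $\ip\cdot\cdot$ refer to $L^2(\R^2,\Gamma\,dy)$.

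Let $\cP$ be the set of real finite linear combinations of the monomials
\[\tau^kr^\nu(\log r)^le^{ij\vt},\qquad j\text{ even},\quad k,l\geq0\text{ integers},\]
where $\nu>\gamma$, or $\nu=\gamma$ and $l=0$. Such a monomial has {\em degree} $2k+\nu$. Given $q\in\cP$ and a radial cutoff $\chi(x)$ equal to $1$ near $0$, put
\[v=U+\chi q,\qquad\tilde u=U+\chi(u-U),\qquad w=\tilde u-v.\]
We keep the same letters for these functions multiplied by $\tau^{-\alpha/2}$ and written in the variables $(y,s)$. Define
\begin{gather*}
\cR=\Delta w-\tfrac12y\cdot\nabla w+\tfrac\alpha2w-f(\tilde u)+f(v),\qquad F=w_s-\cR,\\
a=w(0,s),\qquad\nn=a+\|w\|+\|\cR\|,\qquad\mu=\int\cT(\tilde u,v)\Gamma,\\
E=\int\Big(\tfrac12|\nabla w|^2-\tfrac\alpha4w^2+G(\tilde u)-G(v)-f(v)w\Big)\Gamma.
\end{gather*}
Integration by parts gives
\begin{equation}\label{identities}
E=\mu-\tfrac12\ip\cR w,\qquad E'=-\ip\cR{\cR+F}+\int v_sN(\tilde u,v)\Gamma.
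\end{equation}

For $\kappa\geq0$, consider the even solutions $\phi\in L^2(\Gamma)$ of
\[L\phi-\tfrac12y\cdot\nabla\phi+\big(\tfrac\alpha2+\kappa\big)\phi=0\quad\text{in }\R^2\setminus\{0\}\]
which are $O(|y|)$ at the origin. Let $\Pi_\kappa$ be the orthogonal projection onto them. Their radial mode vanishes, since otherwise it would behave like $|y|^{\pm i\omega}$. The mode $j$ is $|y|^{\gamma_j}$ times a Laguerre polynomial in $|y|^2/4$, and it occurs only when $\kappa-(\gamma_j-\alpha)/2$ is a nonnegative integer. Hence $\Pi_\kappa$ has finite rank, $\Pi_0=0$, and each bounded interval contains only finitely many $\kappa$ with $\Pi_\kappa\neq0$. In the original variables, $e^{-\kappa s}\phi$ is an element of $\cP$ of degree $2\kappa+\alpha$, annihilated by $\partial_t-L$.

\begin{lem}\label{lem gauss}
Fix $\kappa\geq0$ and let $\eps$ be small. Suppose that at some time $\chi=1$ for $|y|\leq1$, and
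\begin{equation}\label{small}
|w|\leq\eps(1+|y|)^\alpha,\quad|v-U|\leq\eps\min(|y|^\gamma,|y|^\alpha),\quad\|\Delta(v-U)\|_{L^2(B_1)}\leq\eps.
\end{equation}
Then at that time
\begin{gather}
-C\nn^2\leq\mu\leq-ca^2+C\eps\nn^2,\qquad\int|y|^\gamma N\Gamma\ls\nn^2,\label{gauss1}\\
\nn\ls a+\|\cR+\kappa w\|+\|\Pi_\kappa w\|.\label{gauss2}
\end{gather}
\end{lem}
\begin{proof}
Apply Proposition \ref{prop core} in $\{|y|\leq1\}$, where $h=\cR+\frac12y\cdot\nabla w-\frac\alpha2w$. Testing the definition of $\cR$ with $\min(|y|,1)^2w\Gamma$ and using (i) and (iii), we get
\[\int\min(|y|,1)^2|\nabla w|^2\Gamma\ls\nn^2+\eps n^2.\]
On the other hand, $n^2$ is bounded by a multiple of $\nn^2$ plus the left side. So $n\ls\nn$, and the left side is $O(\nn^2)$. For $|y|\geq1/2$ we have $|\cT|\ls\eps w^2$ and $|y|^\gamma N\ls w^2$. This proves \eqref{gauss1}.

If \eqref{gauss2} fails, there is a sequence with $\eps\to0$ along which its right side is $o(\|w\|)$. By the gradient bound above and (i), a subsequence of $w/\|w\|$ converges strongly in $L^2(\Gamma)$ to a function $\phi$ which is $O(|y|)$ at the origin. Passing to the limit in the definition of $\cR$, we see that $\phi=\Pi_\kappa\phi$. But $\Pi_\kappa\phi=0$ and $\|\phi\|=1$.
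\end{proof}

\begin{lem}\label{lem first}
For $q=0$ and a suitable $\chi$, there is $c>0$ with $\int^\infty e^{cs}\nn^2\,ds<\infty$. Moreover $u-U=o((r+\sqrt\tau)^\alpha)$ as $(x,t)\to(0,T)$.
\end{lem}
\begin{proof}
After a parabolic dilation we may assume that $|u-U|\leq\eps_0$ for $r\leq3$ and $\tau\leq2$, with $\eps_0$ as small as we wish. The H\"older seminorm is unchanged. Take $\chi=1$ on $B_1$, supported in $B_2$. Then $\|F\|\ls\eps_0e^{-s}$ for $s\geq0$. Since $v_s=0$, \eqref{identities} shows that for a suitable $C$,
\[\tilde E=E+C\eps_0^2e^{-2s}\quad\text{satisfies}\quad\tilde E'\leq-\tfrac12\big(\|\cR\|^2+\eps_0^2e^{-2s}\big).\]
By \eqref{identities}, \eqref{mass} and $|\cT|\ls|w|(f(\tilde u)+f(U))$,
\[\Big|\int_s^{s+1}E\Big|\ls\sup_{\R^2\times[s,s+1]}|w|\Gamma^{1/4}.\]
Because $U$ is a profile, the right side tends to zero along a sequence. Hence $\tilde E\geq0$ for all $s$. Taking $s=0$ also gives $\tilde E(1)\ls\eps_0$.

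As long as \eqref{small} holds, $\tilde E\geq0$ and \eqref{gauss1} give
\[a^2\ls\|\cR\|\|w\|+\eps\nn^2+\eps_0^2e^{-2s}.\]
With \eqref{gauss2} for $\kappa=0$, it follows that $\nn^2+\tilde E\ls\|\cR\|^2+\eps_0^2e^{-2s}$. Thus $\tilde E'\leq-2c(\tilde E+\nn^2)$ for some $c>0$. On such an interval starting at $s=1$ we obtain $\int e^{cs}\nn^2\ls\eps_0$, and therefore $\|w\|\ls\sqrt{\eps_0}$.

This bound improves \eqref{small}. Indeed, fix a large $A$. By H\"older continuity in $y$, $w$ is uniformly small on $\{|y|\leq A\}$ throughout the interval, if $\eps_0$ is small. If $A\sqrt\tau<|x|\leq2$, we compare $u(x,T-\tau)$ with its value at the earlier time $T-|x|^2/A^2$. By H\"older continuity in time the difference is $O(A^{-\alpha}|x|^\alpha)$. So \eqref{small} holds with $\eps/2$, and by continuity it holds for all $s$. Finally $\|w\|\to0$, and the same comparison proves the last assertion.
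\end{proof}

Define the {\em order} of $q\in\cP$ as $\sup\{\kappa:\int^\infty e^{2\kappa s}\nn^2\,ds<\infty\}$. It is the same for all cutoffs with small support. By Lemma \ref{lem first}, for any $q$ and $\eps$ we can arrange \eqref{small} for large $s$ by shrinking this support.

We say that $q$ has {\em accuracy $M$} if near $(0,T)$
\[(\partial_t-\Delta)(U+q)+f(U+q)=O\big(r^{\gamma-2}(r+\sqrt\tau)^{2M}\big),\]
with the corresponding scale invariant bounds for all derivatives where $r\gtrsim\sqrt\tau$. In that case $\|F\|\ls e^{-Ms}$.

\begin{lem}\label{lem orders}
For every $M$ there is $q\in\cP$ of accuracy $M$ and order at least $M$.
\end{lem}
\begin{proof}
The function $q=0$ has accuracy $M$ and positive order. Suppose $q$ has accuracy $M$ and order $\kappa\in(0,M)$.

{\bf Step 1.} We find $\tilde q$ of accuracy $M$ and order at least $\kappa$ for which
\begin{equation}\label{projection}
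\|\Pi_\kappa w\|+\|F\|\ls e^{-(\kappa+2\delta)s}\quad\text{for some }\delta>0.
\end{equation}
If $\Pi_\kappa=0$, take $\tilde q=q$. Otherwise let $\phi$ be in the range of $\Pi_\kappa$. Since $\phi=O(|y|^\gamma)$ at the origin,
\[\Big(\frac d{ds}+\kappa\Big)\ip w\phi=\ip{F-N-(f'(v)-f'(U))w}\phi.\]
By \eqref{gauss1} and \eqref{small}, the right side is $O(e^{-Ms}+\nn^2+\|w\|^{3/2}+e^{-s/3}\|w\|)$. The power $3/2$ comes from the H\"older inequality and accounts for the polynomial growth of $\phi$. Integrating, we get
\[\Pi_\kappa w=e^{-\kappa s}\phi_\infty+O(e^{-(\kappa+2\delta)s})\]
for some $\phi_\infty$ in the range of $\Pi_\kappa$.

Add $e^{-\kappa s}\phi_\infty$ to $q$, and expand $f$ about $U$. Up to a remainder of arbitrarily high degree, the new error is $r^{-2}$ times a sum of monomials with $\nu\geq2\gamma-\alpha$ and degree at least $2\kappa+\gamma$. Each such term equals $\partial_t-L$ applied to an element of $\cP$ of the same degree as the monomial. This follows by induction on the power of $\tau$, because
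\[L\big(r^\nu P(\log r)e^{ij\vt}\big)=r^{\nu-2}(\log r)^le^{ij\vt}\]
always has a polynomial solution $P$. Subtracting these elements raises the degree of the error by at least $\gamma-\alpha$. After finitely many repetitions the accuracy is $M$ again. All corrections have degree larger than $2\kappa+\alpha$, so \eqref{projection} holds.

{\bf Step 2.} We show that $\tilde q$ has order larger than $\kappa$. Put $I=E-\frac\kappa2\|w\|^2$. Then $|I|\ls\nn^2$, and by \eqref{identities},
\[I'+2\kappa I=-\|\cR+\kappa w\|^2+2\kappa\mu-\ip F{\cR+\kappa w}+\int v_sN\Gamma.\]
Here $|v_s|\ls e^{-s/3}|y|^\gamma$. By Lemma \ref{lem gauss} and \eqref{projection}, for large $s$ the right side is at most $-c\nn^2+Ce^{-2(\kappa+2\delta)s}$. After decreasing $\delta$, we get for both signs
\[\big(e^{2(\kappa\pm\delta)s}I\big)'\leq e^{2(\kappa\pm\delta)s}\big(-\tfrac c2\nn^2+Ce^{-2(\kappa+2\delta)s}\big).\]
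The function $e^{2(\kappa-\delta)s}I$ is integrable. Integrating the inequality with the minus sign up to infinity therefore gives $I\geq-Ce^{-2(\kappa+2\delta)s}$. The inequality with the plus sign then gives $\int^\infty e^{2(\kappa+\delta)s}\nn^2<\infty$.

In particular $\tilde q\neq q$, so $\Pi_\kappa\neq0$. There are only finitely many such $\kappa<M$, and the lemma follows by repeating the two steps.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop flat}]
Fix $M'$. Take $q$ from Lemma \ref{lem orders} with $M$ much larger than $M'$, and set $e=u-U-q$ in the original variables. The bounds on $\|w\|$ and $\|w_s\|$, and interpolation with the H\"older bound, give for every $A$
\begin{equation}\label{flat inner}
|e|\ls\tau^{M'}\ \text{ for }r\leq A\sqrt\tau,\qquad\iint_{r\leq\sqrt\tau}\tau^{-M'}e_t^2<\infty.
\end{equation}

In the region $\{A\sqrt\tau\leq r\leq d\}$, with $d$ small, $u$ is comparable to $U$. So there $|e_t-\Delta e|\leq Cr^{-2}|e|+Cr^{2M'-2}$. Choose first $K$ and then $A$ large. Then a multiple of $r^{2M'}\exp(-K\tau/r^2)$ is a barrier, and hence $|e|\ls(r+\sqrt\tau)^{2M'}$ near $(0,T)$. Interior estimates yield
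\[|D^i\partial_t^je|\ls r^{2M'-i-2j}\quad\text{for }\sqrt\tau\leq r\leq d/2.\]
Away from the origin $u$ has a positive lower bound, so it is smooth up to time $T$.

The function $q$ is a polynomial in $\tau$, and the $i$-th derivatives of its coefficients are $O(r^{\gamma-i})$. All assertions now follow by taking $M'$ large. For $e$ we use Taylor's formula in $\tau$ where $r\geq\sqrt\tau$, and \eqref{flat inner} where $r\leq\sqrt\tau$.
\end{proof}

\section{Analyticity at the quenching time}\label{section analytic}

We keep the assumptions of Proposition \ref{prop flat} and show that $\sum u_j\tau^j$ converges to $u$. From now on $\|\cdot\|$ and $\ip\cdot\cdot$ refer to $L^2(\Omega)$. After a dilation, which changes only the constant boundary value, we may assume $\overline{B_1}\subset\Omega$ and $|u_0-U|\leq U/4$ in $B_1$. Note that $u_j=0$ on $\partial\Omega$ for $j\geq1$. Put
\begin{gather*}
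P_k=\sum_{j<k}u_j\tau^j,\qquad h_k=\Delta(u-P_k)-f(u)+f(P_k),\qquad\cA=-\Delta+f'(u_0),\\
\|g\|_*=\|\nabla g\|+\|g/r\|,\qquad\|g\|_X=\|g\|_{H^2}+\sup r^{-\gamma}|g|.
\end{gather*}
For $l\geq2$ and $\rho>0$, let $(H_{l,\rho})$ be the statement
\begin{gather}
\|u_j\|_X\leq j^{-4}\rho^{1-j}\quad\text{for }2\leq j<l,\label{H1}\\
\sup_{0<\tau\leq\rho}\tau^{-2l}\|u-P_l\|^2+\int_0^\rho\tau^{-2l}\|h_l\|^2\,d\tau\leq\rho^{-2l}.\label{H2}
\end{gather}
It remains true when $\rho$ is decreased.

\begin{prop}\label{prop step}
There are $l_0$ and $\rho_0\in(0,1/e)$ such that, for $l\geq l_0$ and $\rho\leq\rho_0$, $(H_{l,\rho})$ implies $(H_{2l,\rho^{1+\theta}})$, where $\theta=l^{-1/20}$.
\end{prop}

Assume $(H_{l,\rho})$, and set
\[\rho_1=\rho^{1+\theta},\qquad\Lambda=l/\rho_1,\qquad b_j=\rho^{\theta l/2}\rho_1^{-j}.\]
For the moment we also assume that
\begin{equation}\label{bootstrap}
\|u_j\|_*\leq b_j\quad\text{for }l\leq j\leq2l,
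\end{equation}
and we shall improve this bound. Below, constants are independent of $l$ and $\rho$, and $o(1)$ tends to zero as $l\to\infty$, uniformly in $\rho$. A factor is {\em negligible} if it is $O(\rho^{c\theta l})$ for some $c>0$. Such a factor absorbs any fixed powers of $l$ and $1/\rho$. For example, $\rho^{-j}/b_j$ is negligible for $j\geq l$.

Write $f(P_l)=\sum\varphi_j\tau^j$ and $f'(P_l)+\omega^2r^{-2}=\sum V_i\tau^i$. By \eqref{H1},
\[\sum_{1\leq j<l}(1+j)^2\|u_j\|_X\,\rho^j\ls\rho.\]
The weight $(1+j)^2\rho^j$ is submultiplicative. Expanding $f$ and $f'$ about $u_0$, we get
\begin{equation}\label{wiener}
|\varphi_j|\ls\rho^{-j}\ \ (j\geq l),\qquad|V_i|\leq c_i\rho^{-i}r^{-4/3},\qquad\sum(1+i)^2c_i\ls1.
\end{equation}
For the first bound, note that only terms at least quadratic in $P_l-u_0$ contribute, and that $2\gamma-\alpha-2>0$. Comparing powers of $\tau$ in the equation gives, for $l\leq j<2l$,
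\begin{equation}\label{recurrence}
\cA u_j=(j+1)u_{j+1}-g_j,\qquad g_j=\varphi_j+\sum_{i=1}^{j-l}V_iu_{j-i}.
\end{equation}

\begin{lem}\label{lem block}
We have $\|u_j\|\ls\Lambda^{-1/2}b_j$ for $l\leq j\leq2l$. For $l\leq j<2l$,
\[\|u_j\|_X\ls\Lambda b_j,\qquad\|r^{-4/3}u_j\|+\|g_j\|\ls\Lambda^{1/5}b_j.\]
\end{lem}
\begin{proof}
By \eqref{H2}, $\|u_l\|\leq\rho^{-l}$. For $j>l$, \eqref{bootstrap}--\eqref{recurrence} give
\[j\|u_j\|^2=\ip{\cA u_{j-1}+g_{j-1}}{u_j}\ls b_{j-1}b_j=\rho_1b_j^2.\]

Next, $-Lu_j=(j+1)u_{j+1}-g_j-V_0u_j$. Away from the origin, elliptic estimates bound the $H^2$ norm of $u_j$ by $C\Lambda b_j$. Near the origin we apply Lemma \ref{lem linear} with $\sigma_0\to-\infty$, for all $l\leq j<2l$ at once. The terms $(j+1)u_{j+1}$ and $\varphi_j$ give sources of size $\Lambda b_jr^2$. The terms with $V_i$ gain a factor $r^{2/3}$ over any bound already known. Starting from \eqref{bootstrap}, we obtain $|u_j|\ls\Lambda b_jr^\delta$ successively for $\delta=2/3$, $4/3$ and $\gamma$. The equation then bounds $\|\Delta u_j\|$, and hence $\|u_j\|_X$.

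Finally, splitting the integral at $r=\Lambda^{-1/\gamma}$ gives $\|r^{-4/3}u_j\|\ls\Lambda^{1/(3\gamma)}b_j$, and $3\gamma>5$. The bound on $g_j$ follows from \eqref{wiener}.
\end{proof}

Fix $k$ with $l\leq k\leq2l$, and write $b=b_k$ and $Q=P_k-P_l$. By \eqref{H2} we can choose $R$ such that
\[1+\frac\theta{32}\leq\frac R{\rho_1}\leq1+\frac\theta{16},\qquad\|h_l(R)\|^2\ls\frac{(R/\rho)^{2l}}{\theta\rho_1}.\]
Since $R/\rho_1\leq\rho^{-\theta/16}$, Lemma \ref{lem block} and \eqref{H2} give, for $\tau\leq R$,
\begin{equation}\label{tiny}
\|Q\|_X\ls l\Lambda\,\rho^{3\theta l/8}(\tau/R)^l,\qquad\|u-P_l\|\leq\rho^{15\theta l/16}(\tau/R)^l.
\end{equation}
In particular, at $\tau=R$ both $R^{-k}\|u-P_l\|$ and $R^{-k}\|h_l\|$ are negligible multiples of $b$.

We continue the Taylor remainder past $\tau=R$ by its polynomial part. Define
\[(w,h)=\begin{cases}(u-P_k,\ h_k),&0<\tau<R,\\(-Q,\ \cA Q),&\tau>R,\end{cases}\qquad z=\tau^{-k}w,\qquad Y=z-u_k.\]
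Derivatives in $\tau$ are taken separately on the two intervals.

For $\tau<R$ let $a=u(0,T-\tau)$, $m=\sup_\Omega|w|$ and $n=\|w\|+\|h\|$. The function $u-P_l$ is bounded in $C^\alpha(\overline\Omega)$. By interpolation and \eqref{tiny}, $m/\tau$ is negligible. Hence Proposition \ref{prop core} applies with $v=P_k$ and a fixed $K$. Its parts (ii) and (iii) hold for integrals over $\Omega$, since $u$ and $P_k$ are bounded below outside $B_{1/2}$. We also have $\|\partial_\tau P_k\|_X\ls1$.

On both intervals, the equation for $u$ and its Taylor coefficients give
\begin{equation}\label{z equation}
\tau^{-k}h=-z_\tau-\frac k\tau Y+S.
\end{equation}
For $\tau<R$, $\tau^kS$ is $f(P_k)$ minus its Taylor polynomial of degree $k-1$. Explicitly,
\begin{align*}
S&=\sum_{l\leq j<k\leq i+j}V_iu_j\tau^{i+j-k}+\Big[\sum_{j\geq k}\varphi_j\tau^{j-k}+\tau^{-k}N(P_k,P_l)\Big]&&(\tau<R),\\
S&=-\sum_{l\leq j<k}g_j\tau^{j-k}+\big[-l\,u_l\tau^{l-1-k}\big]&&(\tau>R).
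\end{align*}
Write $S=S_1+S_2$, where $S_2$ is the bracket. We have $|N(P_k,P_l)|\ls\|Q\|_X^2$ and $k\leq2l$. So by \eqref{wiener} and \eqref{tiny}, $\int_0^\infty\|S_2\|^2$ is a negligible multiple of $b^2$. By \eqref{wiener} and Lemma \ref{lem block},
\begin{equation}\label{source}
\|S_1\|+\tau\|\partial_\tau S_1\|\ls\theta^{-2}\Lambda^{1/5}\,b\,\min(1,R/\tau).
\end{equation}

The quantity to be estimated is
\[D=\int_0^\infty\Big(\|z_\tau\|^2+\frac k{\tau^2}\|Y\|^2\Big)d\tau+k\int_0^R\tau^{-2k-1}a^2\,d\tau.\]
It is finite by Proposition \ref{prop flat}. Put $\cM=D+b^2$. Lemma \ref{lem block}, \eqref{z equation} and \eqref{source} give
\begin{equation}\label{rough}
\int_0^\infty\|S\|^2\ls l^{3/5}b^2,\qquad\int_0^\infty\tau^{-2k}\|h\|^2\ls l\cM,\qquad\int_0^R\|z\|^2\ls\frac R\Lambda\cM.
\end{equation}
For $\tau>R$, summing geometric series gives
\begin{equation}\label{late}
\|z\|_*+\Lambda^{1/2}\|z\|+\Lambda^{-1/5}\|r^{-4/3}z\|+\Lambda^{-1}\|z\|_X\ls\theta^{-1}b\,R/\tau.
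\end{equation}

\begin{lem}\label{lem carleman}
$cD+\ip{\cA u_k}{u_k}\leq o(1)\cM$.
\end{lem}
\begin{proof}
For $\tau<R$ let $\mu=\int_\Omega\cT(u,P_k)$, $N=N(u,P_k)$ and
\[E=\int_\Omega\tfrac12|\nabla w|^2+G(u)-G(P_k)-f(P_k)w.\]
For $\tau>R$ let $E=\frac12\ip{\cA w}w$ and $\mu=N=0$. Since $w=0$ on $\partial\Omega$, in both cases
\[E=\mu-\tfrac12\ip hw,\qquad E_\tau=-\ip h{w_\tau}+\int N\,\partial_\tau P_k.\]
Put $I=\tau^{-2k}E-\frac k{2\tau}\|Y\|^2$. Using \eqref{z equation}, we obtain the identity
\begin{equation}\label{carleman}
I_\tau=\|z_\tau\|^2+\frac k{2\tau^2}\|Y\|^2-2k\tau^{-2k-1}\mu-\ip S{z_\tau}+\tau^{-2k}\int N\,\partial_\tau P_k.
\end{equation}
We integrate it over $(0,R)$ and $(R,\infty)$.

{\em The endpoints.} By \eqref{late}, $I\to0$ at infinity. As $\tau\to0$, Proposition \ref{prop flat} gives $Y/\tau\to u_{k+1}$, and $z_\tau\to u_{k+1}$ along a sequence. By \eqref{z equation}, $\tau^{-k}h$ then converges in $L^2$ along this sequence. Its pointwise limit away from the origin is $-\cA u_k$. Proposition \ref{prop core}(ii) gives $\tau^{-2k}\mu\to0$, so $I\to\frac12\ip{\cA u_k}{u_k}$ along the sequence.

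{\em The jump at $R$.} Just below $R$ we have $w=(u-P_l)-Q$ and
\[h=h_l+\cA Q+O(r^{-4/3}|Q|),\qquad\mu\leq Cmn^2.\]
The terms containing $u-P_l$, $h_l$ or $m$ contribute negligible multiples of $b^2$. By \eqref{late},
\[I(R-)-I(R+)\leq\big(C\theta^{-2}\Lambda^{-3/10}+o(1)\big)b^2=o(1)b^2.\]
Likewise $\|Y(R\pm)\|\ls\theta^{-1}\Lambda^{-1/2}b$.

{\em The term with $\mu$.} By Proposition \ref{prop core}(ii) and \eqref{rough}, and because $m/\tau$ is negligible,
\[-2k\int_0^R\tau^{-2k-1}\mu\geq ck\int_0^R\tau^{-2k-1}a^2-o(1)\cM.\]

{\em The source.} The contribution of $S_2$ is $o(1)\cM$. For $S_1$ we write $z_\tau=Y_\tau$ and integrate by parts. By \eqref{source},
\[\Big|\int_0^\infty\ip{S_1}{z_\tau}\Big|\ls\theta^{-2}\Lambda^{1/5}b\,\Big(\sqrt{RD/k}+\theta^{-1}\Lambda^{-1/2}b\Big)\ls\theta^{-3}\Lambda^{-3/10}\cM=o(1)\cM.\]

{\em The last term.} Use Proposition \ref{prop core}(iii), and then (i) on $\{r\leq\Lambda^{-1/2}\}$:
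\[\Big|\int N\,\partial_\tau P_k\Big|\ls a^2+(m+\Lambda^{-4/3})n^2+\Lambda^{2/3}\|w\|^2.\]
By \eqref{rough}, the integral of this against $\tau^{-2k}$ over $(0,R)$ is $o(1)\cM$.
\end{proof}

The form of $\cA$ is not bounded below, since the Hardy inequality fails for radial functions in the plane. The next lemma overcomes this. The reason it holds is that \eqref{z equation} is resonant at the frequency $\sqrt{k/\tau}$, and this frequency runs through all values as $\tau$ varies.

\begin{lem}\label{lem resonance}
$\|\chi_0\bar u_k/r\|^2\leq o(1)\cM$.
\end{lem}
\begin{proof}
For $\operatorname{Re}\nu>-1$, the Hankel transform $\cH_\nu g(\xi)=\int_0^\infty J_\nu(\xi r)g(r)\,r\,dr$ is a bounded involution of $L^2(r\,dr)$ \cite[Proposition 4.5]{DR}. For a function $\phi$ on $\Omega$ write $\hat\phi=\cH_{i\omega}(\chi_0\bar\phi)$. Let $g=\chi_0\bar u_k$. Integration by parts gives $\xi\hat u_k=-\cH_{1+i\omega}(g'-i\omega g/r)$. Since $g$ is real,
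\begin{equation}\label{hardy}
\|g/r\|^2\ls\int_0^\infty\xi^2|\hat u_k|^2\,\xi\,d\xi.
\end{equation}

Fix $\eta\in(0,1)$. The frequencies $\xi^2\leq2\eta k/R$ contribute at most $C\eta\Lambda\|u_k\|^2\ls\eta b^2$. For each larger $\xi$ consider the times
\[\tau\in I_\xi=[k\xi^{-2},(1+\eta)k\xi^{-2}]\subset(0,R/\eta).\]
Proposition \ref{prop core}(iv) applies when $\tau<R$. When $\tau>R$ we have $h=Lw-V_0w$ with $\|w\|_X<\infty$, so the same inequality holds with $a=m=0$. Inserting \eqref{z equation}, we get
\begin{equation}\label{resonance}
\xi^2|\hat u_k|\ls\frac{\eta k}\tau|\hat Y|+|\hat z_\tau|+|\hat S|+|\cH_{i\omega}\bar Z|+e(\tau),
\end{equation}
where $Z=2\nabla\chi_0\cdot\nabla z+z\Delta\chi_0$ and
\[e(\tau)=\tau^{-k}(a+mn)+(\tau/k)^{1/12}\int_{B_{1/2}}r^{-3/2}|z|.\]

The Caccioppoli inequality away from the origin gives $\|Z\|^2\ls\|z\|(\|z\|+\tau^{-k}\|h\|)$. So $\int_0^\infty\|Z\|^2\ls l^{1/2}\cM$, by \eqref{rough} and \eqref{late}.

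For $\tau<R$ and any $\ell>0$, splitting at $r=\ell$ and using Proposition \ref{prop core}(i) gives
\[\int_{B_{1/2}}r^{-3/2}|z|\ls\ell^{1/2}\tau^{-k}(a+n)+\ell^{-1/2}\|Y\|+b.\]
With the best $\ell$, the square of this is $O(\tau^{-k}(a+n)\|Y\|+b^2)$. For $\tau>R$ the same integral is $O(b/\theta)$, by \eqref{late}. The Cauchy inequality and \eqref{rough} now give
\[\int_0^{R/\eta}e(\tau)^2\,\frac{d\tau}\tau\ls\big(l^{-1}+(\eta l)^{-1/6}\theta^{-2}\big)\cM.\]

Square \eqref{resonance}, divide by $\xi^2$, average over $\tau\in I_\xi$, and integrate against $\xi\,d\xi$. For each $\tau$, the set $\{\xi:\tau\in I_\xi\}$ has measure $\eta k/(2\tau)$ with respect to $\xi\,d\xi$. Therefore
\begin{align*}
\int_{\xi^2\geq2\eta k/R}\xi^2|\hat u_k|^2\,\xi\,d\xi&\ls\eta D+\frac1{\eta k}\int_0^\infty\big(\|z_\tau\|^2+\|S\|^2+\|Z\|^2\big)+\int_0^{R/\eta}e^2\,\frac{d\tau}\tau\\
&\ls\big(\eta+\eta^{-1}l^{-1/15}\big)\cM.
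\end{align*}
Take $\eta=l^{-1/30}$ and use \eqref{hardy}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop step}]
Because $u_k$ is even, the Wirtinger inequality on circles gives
\[\|u_k/r\|^2\leq\tfrac14\|\nabla u_k\|^2+\|\chi_0\bar u_k/r\|^2+C\|u_k\|^2.\]
Moreover $|\ip{V_0u_k}{u_k}|\ls\|u_k/r\|^{4/3}\|u_k\|^{2/3}=o(1)b^2$. Since $\omega^2<1$, Lemma \ref{lem resonance} implies $\ip{\cA u_k}{u_k}\geq c\|u_k\|_*^2-o(1)\cM$. We combine this with Lemma \ref{lem carleman} and absorb $D$, which is finite:
\begin{equation}\label{improved}
D+\|u_k\|_*^2\leq o(1)\,b_k^2,\qquad l\leq k\leq2l.
\end{equation}

Thus, for large $l$, \eqref{bootstrap} implies the same bounds with $b_j/2$. The same is true with $\rho$ replaced by any $\rho'\in(0,\rho]$. Each $b_j$ depends continuously on $\rho'$ and tends to infinity as $\rho'\to0$. By continuity, \eqref{bootstrap} holds for all $\rho'\leq\rho$.

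Lemma \ref{lem block} now gives $\|u_j\|_X\ls\Lambda b_j$ for $l\leq j<2l$. This implies \eqref{H1} for $(2l,\rho_1)$, because $\rho^{\theta l/2}$ is negligible. Finally take $k=2l$. For $\tau\leq\rho_1$ we have $\|z\|\leq\|u_k\|+\sqrt{\tau D}$. By \eqref{rough} and \eqref{improved}, the left side of \eqref{H2} for $(2l,\rho_1)$ is at most $Clb_{2l}^2\leq\rho_1^{-4l}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm cone}]
If such a sequence exists, $U$ is a profile by Lemma \ref{lem profile}. By Proposition \ref{prop flat} and the identity \eqref{z equation} with $k=l_0$, the left sides of \eqref{H1} and \eqref{H2} are finite for $l=l_0$. So $(H_{l_0,\rho})$ holds for some $\rho\leq\rho_0$.

Iterate Proposition \ref{prop step}. The product $\prod_i(1+(2^il_0)^{-1/20})$ converges, so there is $\rho_\infty>0$ such that $(H_{l,\rho_\infty})$ holds for every $l=2^il_0$. Fix $0<\tau<\rho_\infty$. By \eqref{H2}, $P_l\to u(\cdot,T-\tau)$ in $L^2$, and by \eqref{H1} the convergence is uniform. Every $P_l$ vanishes at the origin. Hence $u(0,T-\tau)=0$, although $u$ is positive before time $T$.
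\end{proof}

\begin{proof}[Proof of Theorem \ref{thm rate}]
The solution keeps the symmetries of $u_{\rm in}$, and $u\leq1$. Thus $\partial_iu\geq0$ on the boundary of $\Omega\cap\{x_i>0\}$, and the maximum principle gives $x_i\partial_iu\geq0$. In particular $u$ is nondecreasing along rays from the origin, and $\min u(\cdot,t)=u(0,t)$.

If the lower bound fails, some profile vanishes at the origin. By Proposition \ref{prop profile} this profile is $U$. Lemma \ref{lem first} shows that $u$ has a positive lower bound on each small circle $\{r=d\}$ up to time $T$. By monotonicity the same bound holds outside the circle. So the origin is the only quenching point, and this contradicts Theorem \ref{thm cone}.
\end{proof}

\appendix
\section{A Liouville theorem}

A positive function $r^\alpha\varphi(\vt)$ solves $\Delta u=f(u)$ away from the origin exactly when
\begin{equation}\label{circle}
\varphi''+\alpha^2\varphi=\varphi^{-p}.
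\end{equation}
The periodic solutions of this equation are well known. We include the short argument.

\begin{lem}\label{lem circle}
The only positive $\pi$-periodic solution of \eqref{circle} is $\alpha^{-\alpha}$. All positive $2\pi$-periodic solutions have the same action $\int_0^{2\pi}\big(\frac12\varphi'^2-\frac{\alpha^2}2\varphi^2+G(\varphi)\big)$.
\end{lem}
\begin{proof}
Put $g=\varphi^{1/\alpha}$ and $q=g''+g$. The equation reads $gq=(1-\alpha)(g^2+g'^2)+1/\alpha$. Hence $q>0$ and $gq'=(1-2\alpha)g'q$, so that
\[(g^2)'''+4(g^2)'=4(2-\alpha)\,qg'.\]
Suppose $g$ has period $2\pi/j$ with $j\geq2$. Multiply by $(g^2)'$ and integrate. The left side is nonpositive by the Wirtinger inequality, so $g$ is constant.

If the minimal period is $2\pi$, consecutive zeros of $g'$ are at distance $\pi$. Since $g'''+g'=(1-2\alpha)(q/g)g'$, Sturm comparison forces $\alpha=1/2$. Then $g=C+b_1\cos\vt+b_2\sin\vt$ with $C=(4+b_1^2+b_2^2)^{1/2}$. This is a smooth connected family of critical points containing the constant, so the action is constant along it.
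\end{proof}

As in \cite{DWW}, a weak solution of $\Delta u=f(u)$ is {\em stationary} if it is also critical for $\int\frac12|\nabla u|^2+G(u)$ under compactly supported variations of the domain.

\begin{thm}\label{Liouville}
Let $u\geq0$ be a stationary solution of $\Delta u=f(u)$ in $\R^2$ with finite $C^\alpha$ seminorm. Assume that $w=u-U$ is even, bounded and not identically zero. Then $u$ is positive and radial, and
\[\int_{\R^2}\cT(u,U)<0.\]
\end{thm}
\begin{proof}
Suppose $u(x_0)=0$. By \cite[Sections 3 and 5]{DWW}, the quantity
\[\varrho^{-2\alpha}\int_{B_\varrho(x_0)}\Big(\tfrac12|\nabla u|^2+G(u)\Big)-\frac\alpha2\varrho^{-2\alpha-1}\int_{\partial B_\varrho(x_0)}u^2\]
is nondecreasing in $\varrho$, and it is constant only if $u$ is homogeneous about $x_0$. Its limit as $\varrho\to0$ is $1/(2\alpha)$ times the action of a positive periodic solution of \eqref{circle}. Its limit as $\varrho\to\infty$ is the corresponding value for $U$. These agree by Lemma \ref{lem circle}, so $u$ is homogeneous about $x_0$. As $w$ is bounded, $u=U(\cdot-x_0)$, and evenness gives $w\equiv0$. This contradiction shows that $u$ is positive and smooth.

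For radial symmetry we move planes from infinity, as Zou \cite{Z} did for the Lane--Emden equation. Elliptic estimates bound $r^iD^iw$ for $r\geq1$. The function $u_\vt$ is bounded, contains only modes $|j|\geq2$, and satisfies $Lu_\vt=O(r^{-2-\alpha})u_\vt$. So its $L^2(d\vt)$ norm $H$ satisfies $H_{\sigma\sigma}\geq\frac94H$ for large $\sigma=\log r$. It follows that $u_\vt=O(r^{-3/2})$ and $\nabla(u-\bar u)=O(r^{-5/2})$. Also $\bar u'\gtrsim r^{\alpha-1}$ for large $r$.

Let $x^\kappa=(2\kappa-x_1,x_2)$, where $x_1>\kappa\geq\kappa_0>0$, and let $r=|x|$ be large in terms of $\kappa_0$. If $|x^\kappa|\leq r/2$, then $u(x)>u(x^\kappa)$ because $w$ is bounded. Otherwise
\[u(x)-u(x^\kappa)\geq(x_1-\kappa)\big(c\kappa r^{\alpha-2}-Cr^{-5/2}\big)>0.\]
Thus $u(x)>u(x^\kappa)$ in $\{x_1>\kappa\}$ when $\kappa$ is large, and for $\kappa\geq\kappa_0$ it can fail only in a fixed compact set. By the strong maximum principle and the Hopf lemma, it persists for all $\kappa>0$. The same holds in every direction, so $u$ is radial.

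For radial solutions, $\int_{B_r}G(u)=\pi r^2(G(u)-\frac12u_r^2)$. Moreover,
\[(f(u)+f(U))w=-(p-1)\big(G(u)-G(U)\big)+u\Delta U-U\Delta u.\]
Combining these identities, we find
\begin{align*}
\int_{B_r}\cT(u,U)&=\frac{\pi r^2}\alpha\Big(G(u)-G(U)-U_rw_r-\tfrac12w_r^2\Big)-\pi r(wU_r-Uw_r)\\
&=-\frac\pi{2\alpha}\big(w_\sigma^2+\omega^2w^2\big)+O(r^{-\alpha}).
\end{align*}
The linear terms cancel because $r^2f(U)=\alpha^2U$ and $rU_r=\alpha U$. Finally, $w\not\equiv0$ solves $w_{\sigma\sigma}+(\omega^2+O(e^{-\alpha\sigma}))w=0$. By the Gronwall inequality, $w_\sigma^2+\omega^2w^2$ has a positive limit as $\sigma\to\infty$.
\end{proof}

\end{document}
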